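# A short proof that the 2-generated powers of alternating groups are Beauville groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** G. A. Jones proved that, for $n\ge5$, the group $A_n^k$ is a Beauville group if and only if it is 2-generated and is not $A_5$. We give a short elementary proof. The main step is that a suitably ordered generating triple of a direct power forms a Beauville structure with its own cyclic shift by three coordinates. This needs only three explicit triples in $A_n$, independent of $k$.

## 1. Introduction

A *generating triple* of a finite group $G$ is a triple
$$\tau(x,y)=\bigl(x,\;y,\;(xy)^{-1}\bigr)\qquad\text{with }\langle x,y\rangle=G.$$
The orders $a,b,c$ of its entries are its *periods*, and $(a,b,c)$ is its *type*. It is *hyperbolic* if $1/a+1/b+1/c<1$. Two generating triples are *equivalent* if an automorphism of $G$ takes one to the other. The number of equivalence classes is denoted by $d_2(G)$.

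An (unmixed) *Beauville structure* is a pair of hyperbolic generating triples such that no non-identity element of $G$ is conjugate both to a power of an entry of the first and to a power of an entry of the second. It suffices to check this for elements of prime order. A group with such a structure is a *Beauville group* [1].

**Theorem** (Jones [8]). *Let $G=A_n^k$ with $n\ge5$ and $k\ge1$. The following are equivalent:*

1. *$G$ is a Beauville group;*
2. *$G$ is a 2-generator group not isomorphic to $A_5$;*
3. *$n=5$ and $2\le k\le d_2(A_5)=19$, or $n>5$ and $k\le d_2(A_n)$.*

**Previous work.** For $k=1$, see Bauer, Catanese and Grunewald [1] and Fuertes and González-Diez [4]. That case was extended to almost all non-abelian finite simple groups in [5], and to all of them except $A_5$ in [3, 6]. Fairbairn [2, §4] constructed structures with an additional reality property for $n\ge11$ and $k$ in a range linear in $n$. The full range is much larger, since $d_2(A_n)\sim n!/4$.

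The only proof of the whole theorem known to me is Jones's. It quotes the case $k=1$ and treats $n=5,\dots,11$ individually. For $n\ge12$ it uses one construction for small $k$. For large $k$ it builds two generating triples for every prime $p\le n$, with case divisions by congruences, and proves that all of them are inequivalent. Generation is checked using a theorem on primitive groups that rests on the classification of finite simple groups.

**What is new.** The theorem is Jones's; the contribution here is the proof. The shift argument of §3 handles all primes at once and applies to any non-abelian finite simple group with three suitable triples. One construction then covers all $n\ge7$ and all admissible $k$, including $k=1$. The group $A_6$ needs only different triples, and $A_5$ takes a few lines. We use no theory of primitive groups, no classification, no counting estimates and no earlier existence result for Beauville structures.

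Comparing supports in a direct power, and using cyclic permutations of triples, are ideas from [8]. So is the argument for $A_5^k$ with $k\ge3$. Interchanging the two triples of a structure to obtain a structure on $H^2$ appears in [2, §3].

**Classical facts used.**

- For $n\ge7$, every automorphism of $A_n$ is induced by $S_n$, and so preserves cycle types.
- A group with a non-hyperbolic generating triple is solvable or isomorphic to $A_5$. Hyperbolicity is therefore automatic for all the structures we construct.
- $d_2(A_5)=19$ (Hall [7]). This is needed only for the number 19 in the statement.

We write $|x|$ for the order of $x$, and multiply permutations from left to right.

## 2. Direct powers

Let $H$ be a non-abelian finite simple group. A list $T_1,\dots,T_k$ of generating triples $T_j=(x_j,y_j,z_j)$ of $H$ defines a triple in $H^k$, with entries
$$(x_1,\dots,x_k),\qquad(y_1,\dots,y_k),\qquad(z_1,\dots,z_k).$$
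Every generating triple of $H^k$ arises in this way.

**Lemma** (Hall [7]). *This triple generates $H^k$ if and only if $T_1,\dots,T_k$ are pairwise inequivalent. Hence $H^k$ is 2-generated if and only if $k\le d_2(H)$.*

*Proof.* If $T_j=\alpha(T_i)$ with $i\ne j$ and $\alpha\in\operatorname{Aut}H$, the triple lies in the proper subgroup $\{h:h_j=\alpha(h_i)\}$.

Conversely, let $k\ge2$ and let the $T_j$ be inequivalent. They define epimorphisms $\phi_j:F_2\to H$ from the free group of rank 2, with distinct kernels $N_j$. By simplicity, $\phi_1(N_j)=H$ for $j\ne1$. Since $H$ is perfect, $\phi_1$ maps the iterated commutator $[N_2,\dots,N_k]\le N_2\cap\dots\cap N_k$ onto $H$. So the subgroup generated by the triple contains the first factor of $H^k$, and likewise every factor. ∎

We need two further observations.

First, suppose that $g\in H^k$ has prime order $p$ and is conjugate to a power of $u\in H^k$. Let $q$ be the largest power of $p$ dividing $|u|$. Then $\langle g\rangle$ is conjugate to $\langle u^{|u|/p}\rangle$, so for every coordinate $i$,
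$$g_i\ne1\iff q\text{ divides }|u_i|.\tag{$*$}$$

Second, the *rotation* $\rho(x,y,z)=(y,z,x)$ permutes the equivalence classes of generating triples of $H$, with orbits of size 1 or 3. We call these simply *orbits*, and list an orbit by giving one triple from each of its classes. As we run through the orbit of $T$, each period of $T$ occurs as the order of a first entry, of a second entry and of a third entry. This also holds for an orbit of size 1, whose three periods are equal.

## 3. The shift argument

**Proposition.** *Let $H$ be a non-abelian finite simple group with generating triples $P,Q,R$ such that*

*(a) $(P,Q)$ is a Beauville structure;*

*(b) $P,Q,R$ lie in three distinct orbits of size 3;*

*(c) each period of $R$ divides a period of $P$ or of $Q$.*

*Then $H^k$ is a Beauville group for $1\le k\le d_2(H)$.*

*Proof.* For $k\le6$, take the first $k$ terms of the two lists
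$$P,\ \rho P,\ \rho^2P,\ Q,\ \rho Q,\ \rho^2Q\qquad\text{and}\qquad Q,\ \rho Q,\ \rho^2Q,\ P,\ \rho P,\ \rho^2P.$$
By the Lemma they define generating triples of $H^k$. These form a Beauville structure because they do so in every coordinate.

Now let $k>6$. Start with the list $P,\rho P,\rho^2P,Q,\rho Q,\rho^2Q$. As long as its length is less than $k-3$, append a whole unused orbit other than that of $R$. This is possible because $k\le d_2(H)$. Then fill the remaining places, of which there are at most three, with distinct rotations of $R$. We obtain pairwise inequivalent triples $T_1,\dots,T_k$. We claim that the generating triples of $H^k$ defined by
$$T_1,T_2,\dots,T_k\qquad\text{and}\qquad T_4,T_5,\dots,T_k,T_1,T_2,T_3$$
form a Beauville structure.

Suppose not. Then some $g$ of prime order $p$ is conjugate to a power of an entry $u$ of the first triple, and to a power of an entry $v$ of the second. Apart from rotations of $R$, the lists consist of whole orbits. So by (c), both $|u|$ and $|v|$ equal the least common multiple of all the periods of $T_1,\dots,T_k$. Thus $(*)$ holds for $u$ and for $v$ with the same prime power $q$.

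Let $T_j$ be the first of $T_1,\dots,T_k$ with a period divisible by $q$. Applying $(*)$ to $u$ gives
$$g_i=1\quad\text{for all }i<j.\tag{$**$}$$
In each of the first three coordinates a rotation of $P$ faces a rotation of $Q$, so $g_1=g_2=g_3=1$ by (a). Since $|u_1|,|u_2|,|u_3|$ are the periods of $P$, none of these periods is divisible by $q$. Hence $j\ge4$.

By (c), $T_j$ is not a rotation of $R$. It therefore begins a whole orbit, which occupies positions among $j,j+1,j+2$ in the first list. In the second list this orbit occupies positions among $j-3,j-2,j-1$. So $q$ divides $|v_i|$ for some $i<j$. Applying $(*)$ to $v$ gives $g_i\ne1$, contradicting $(**)$. ∎

## 4. Proof of the Theorem

The Lemma gives (2)⇔(3). Every hyperbolic triple in $A_5$ has an entry of order 5, and all subgroups of order 5 are conjugate. So $A_5$ is not a Beauville group, and (1)⇒(2). It remains to prove (3)⇒(1).

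For $n\ge5$, let $m$ be the odd member and $2h$ the even member of $\{n-1,n\}$. Put
$$s=(1,2,\dots,m),\qquad t=(1,n).$$
This is a standard generating pair of $S_n$: the conjugates of $t$ by powers of $s$ are the edges of a connected graph on the $n$ points. The non-trivial subgroup $\langle s,tst\rangle$ of $A_n$ is normalised by $s$ and $t$, so it equals $A_n$. We thus have generating triples
$$Q=\tau(s,tst),\qquad R=\tau(s^{-1},tst).$$
Since $st=(1,2,\dots,2h)$, the third entry $(st)^{-2}$ of $Q$ is a product of two disjoint $h$-cycles. The transpositions $s^{-1}ts$ and $t$ share exactly one point, so the third entry of $R$ is a 3-cycle. Hence $Q$ has type $(m,m,h)$ and $R$ has type $(m,m,3)$.

### The case $n\ge7$

Let $P=\tau(x,cw)$, where
$$x=(1,2,\dots,m-2),\qquad c=(2,1,m-1),\qquad
w=\begin{cases}(3,4)(5,n)&n\text{ odd},\\ (5,4,3,n-1,n)&n\text{ even}.\end{cases}$$
These permutations are even. Since $c$ and $w$ are disjoint and have coprime orders, $\langle x,cw\rangle$ contains both of them. Now $x$ and $c$ are the elements $s$ and $s^{-1}tst$ of the construction above in degree $m-1$, so they generate $A_{m-1}$. Conjugating $(1,2,5)$ by powers of $w$ gives $(1,2,i)$ for $m\le i\le n$. Thus $\langle x,cw\rangle$ contains every 3-cycle $(1,2,i)$, and equals $A_n$.

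We check the hypotheses of the Proposition.

(a) Each entry of $Q$ is a power of a cycle of length $n-1$ or $n$, so its non-identity powers fix at most one point. On the other hand, an element of prime order that is a power of an entry of $P$ fixes at least two points. Indeed, $x$ fixes $m-1$ and $m$, and $xcw$ fixes 1 and 3. A power of $cw$ of prime order is either a power of $c$, which fixes 3 and 4, or a power of $w$, which fixes 1 and 2.

(b) In none of $P,Q,R$ do all three entries have the same cycle type, so each orbit has size 3. The orbits are distinct because only $P$ has an $(m-2)$-cycle as an entry, and $R$ has a 3-cycle as an entry while $Q$ does not.

(c) The number $m$ is a period of $Q$, and 3 divides $|cw|$.

### The case $n=5$

The 3-cycles $(1,2,3)$ and $(3,4,5)$ generate $A_5$, since conjugating the first by powers of the second gives every $(1,2,i)$. Let $P=\tau\bigl((1,2,3),(3,4,5)\bigr)$. The types of $P,Q,R$ are then $(3,3,5)$, $(5,5,2)$, $(5,5,3)$.

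For $k=2$, use the lists $Q,R$ and $P,Q$. Powers of prime order of the entries have coordinate orders $(5,5)$, $(2,1)$ or $(1,3)$ for the first list, and $(3,1)$, $(1,5)$, $(5,1)$ or $(1,2)$ for the second. So we have a Beauville structure.

For $3\le k\le d_2(A_5)$, extend each of $P,\rho P,\rho^2P$ and $Q,\rho Q,\rho^2Q$ arbitrarily to a list of $k$ inequivalent triples. The exponent of $A_5$ is 30, so $q=p$ in $(*)$. For $p=2,3,5$, the number of non-identity elements among $g_1,g_2,g_3$ is therefore $0,2,1$ respectively if $g$ comes from the first list, and $1,0,2$ if it comes from the second. These numbers differ for each $p$, so we again have a Beauville structure.

### The case $n=6$

We keep $R$, of type $(5,5,3)$, and supply the other two triples.

Let $P=\tau(x,y)$ with $x=(1,2,3)$ and $y=(1,5,3)(2,6,4)$. Then $xy=(1,6,4,2)(3,5)$, so $P$ has type $(3,3,4)$. The group $\langle x,y\rangle$ contains $yxy^{-1}=(3,4,5)$, and hence $A_5$. Being transitive, it equals $A_6$.

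Let $Q'=\tau(s,r)$ with $s=(1,2,3,4,5)$ and $r=(2,4,5,6,3)$. Then
$$sr=(1,4,6,3,5),\qquad s^{-1}r=(1,6,3,4,2),\qquad srs=(1,5,2,3)(4,6),$$
so $Q'$ has type $(5,5,5)$. The group $\langle s,r\rangle$ is transitive and has elements of orders 4 and 5, so its order is divisible by 60. A proper subgroup of $A_6$ of index at most 6 is isomorphic to $A_5$, as the action on its cosets shows, and so has no element of order 4. Hence $\langle s,r\rangle=A_6$.

The types of $P,Q',R$ give (a) and (c). They also show that the three orbits are distinct, and that those of $P$ and $R$ have size 3. Finally, an automorphism taking $Q'$ to $\rho^2Q'=((sr)^{-1},s,r)$ would take $s^{-1}r$, of order 5, to $srs$, of order 4. So the orbit of $Q'$ also has size 3, and the Proposition applies.

This completes the proof of the Theorem. ∎
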